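\documentclass[10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\jx}{\langle\xi\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\textbf{A short proof of modified scattering for 1D Schr\"odinger map flows}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of Ze Li's theorem on small Schr\"odinger maps from $\R$ into a Riemann surface. Near a critical point of the curvature, such maps decay like $t^{-1/2}$. They scatter if the curvature vanishes at that point, and scatter after a logarithmic phase correction if it does not. The proof rests on two linear estimates: (i) an energy inequality whose weight is the target metric, and (ii) a comparison between a function and its Fourier transform. The Galilean vector field is applied once, and no scaling vector field or multilinear stationary phase is needed. As a by-product, the data need only be small in $H^{10}\cap H^{0,1}$, with no weight on any derivative.
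\end{abstract}

\section{Introduction}

Let $\cN$ be a Riemann surface with complex structure $J$ and a smooth conformal metric. The 1D Schr\"odinger map flow (SMF) for $u:\R\times\R\to\cN$ is
\begin{equation}\label{smf}
u_t=J\nabla_x\partial_xu,\qquad u(0)=u_0,
\end{equation}
with $\nabla$ the pulled back Levi-Civita connection. For $\cN=\mathbb S^2$ it is the Landau--Lifshitz equation.

We recall a few earlier works. Local well-posedness is due to Sulem--Sulem--Bardos \cite{ssb}, Ding--Wang \cite{dw} and McGahagan \cite{m}. Solutions on the line are global by Chang--Shatah--Uhlenbeck \cite{csu} and Rodnianski--Rubinstein--Staffilani \cite{rrs}. For small data in higher dimensions, see \cite{bikt,li1}. The asymptotics of small solutions of \eqref{smf} with a general surface as target were found by Li \cite{li}, whose Theorem~1.1 is our subject. We know of no other proof of that theorem. For the target $\mathbb S^2$, recent works study asymptotics for Schwartz data \cite{zgx} and, for a related model, modified scattering near domain walls \cite{lwz}.

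To state the result, we write $\widehat g(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}g(x)\,dx$, $\jx=(1+\xi^2)^{1/2}$, and $\|g\|_{H^{l,m}}=\|\langle x\rangle^m\langle D\rangle^lg\|_{L^2}$. In a complex coordinate $z$ the metric is $h\,dz\,d\bar z$, and its curvature is $K=-2h^{-1}[\ln h]_{z\bar z}$.

\begin{Definition}[\cite{li}]
A point $Q\in\cN$ is an intrinsic vanishing point if $[\ln h]_z[\ln h]_{z\bar z}-[\ln h]_{z\bar zz}=0$ at $Q$.
\end{Definition}

This expression equals $\frac12hK_z$, so the condition says exactly that $dK(Q)=0$. For a coordinate $z$ with $z(Q)=0$, we denote by $z(t,x)$ and $z_0(x)$ the coordinates of $u(t,x)$ and $u_0(x)$, and we put
\[
c[z]=-\tfrac12K(Q)\,h(0),
\]
where $h$ is the metric coefficient in that coordinate.

\begin{Theorem}\label{main}
Let $Q\in\cN$ be an intrinsic vanishing point and let $\varsigma=\frac1{50}$. There are a complex coordinate $w$ with $w(Q)=0$ and a constant $\epsilon_*>0$ with the following property. If
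\begin{equation}\label{data}
\epsilon:=\|w_0\|_{H^{10}}+\|xw_0\|_{L^2}\le\epsilon_*,
\end{equation}
then \eqref{smf} has a unique global solution, and this solution stays in the chart of $w$. Moreover, the following hold for $t\ge1$ and for any complex coordinate $z$ with $z(Q)=0$.
\begin{itemize}
\item[(i)] There is a function $U$ with $\jx^2U\in L^\infty$ such that, for all $\xi\in\R$,
\begin{equation}\label{fourier}
\big|e^{i\Phi(t,\xi)}\widehat w(t,\xi)-e^{-it\xi^2}U(\xi)\big|\lesssim\epsilon\,t^{-\varsigma}\jx^{-2},\qquad
\Phi(t,\xi):=c[w]\int_1^t|\xi\widehat w(\tau,\xi)|^2\frac{d\tau}{2\tau}.
\end{equation}
In particular, the difference tends to zero in $\jx^{-2}L^\infty$ and in $L^2$.
\item[(ii)] The solution decays at the linear rate:
\begin{equation}\label{decay}
\|z(t)\|_{W^{2,\infty}}+\|\partial_xu\|_{L^\infty}+\|\nabla_x\partial_xu\|_{L^\infty}\lesssim\epsilon\,t^{-1/2}.
\end{equation}
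\item[(iii)] There is a function $\psi$ with $\jx^2\psi\in L^\infty$ such that
\begin{equation}\label{expansion}
z(t,x)=\frac1{(2it)^{1/2}}\,\psi\Big(\frac x{2t}\Big)\exp\Big(\frac{ix^2}{4t}-\frac{i\,c[z]}2\Big|\frac x{2t}\psi\Big(\frac x{2t}\Big)\Big|^2\ln(2t)\Big)+\mathbf R(t,x),
\end{equation}
where $\|\mathbf R(t)\|_{L^\infty}\lesssim\epsilon\,t^{-1/2-\varsigma}$ and $\|\mathbf R(t)\|_{L^2}\lesssim\epsilon\,t^{-\varsigma}$.
\item[(iv)] If $K(Q)=0$, there is $z_\infty\in H^1$ such that $\|z(t)-e^{it\Delta}z_\infty\|_{H^1}\lesssim\epsilon\,t^{-\varsigma}$.
\end{itemize}
\end{Theorem}

Uniqueness is meant in the class of Theorem~\ref{cauchy} below. Statements about $z(t)$ refer to the times at which $u(t,\R)$ lies in a fixed compact neighbourhood of $Q$ in the chart of $z$. This covers all large $t$, and all $t$ if $\epsilon$ is small in terms of that neighbourhood.

\begin{remark}
Theorem~\ref{main} contains both cases of \cite[Theorem~1.1]{li}. There the data are small in $H^{3,1}\cap H^{n_*}$ for some large $n_*$, and this implies \eqref{data} when $n_*\ge10$. By \eqref{moser3} below, smallness may also be measured in any other coordinate centred at $Q$, after adjusting $\epsilon_*$. The separate results of \cite{li} on points with $dK(Q)\neq0$ and on wave operators are not treated here.
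\end{remark}

\begin{remark}
In the arXiv version of \cite{li}, the logarithmic term in \eqref{expansion} is printed with a plus sign. This is a slip. The limit in (i), which is the same in both papers, gives $\widehat w$ the phase $e^{-i\Phi}$ and so forces the minus sign.
\end{remark}

\subsection{Main ideas of Theorem \ref{main}}

We begin with the flat models. Hayashi--Naumkin \cite{hn} proved modified scattering for the cubic NLS by factorizing $e^{it\Delta}$ and correcting the phase. Other proofs are in \cite{ls,kp,it}. For derivative nonlinearities, the loss of derivatives can often be removed by a gauge transformation \cite{ho}. In this way Hayashi--Naumkin--Uchida \cite{hnu} obtained modified scattering for a class of equations that includes a spin model. Homogeneous cubic polynomials in $(w,\bar w,w_x,\bar w_x)$ have been treated with two vector fields and a smoothing estimate; see \cite{ss} and its references.

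In a suitable coordinate, \eqref{smf} becomes
\[
iw_t+w_{xx}=-\big(c\bar w+O(|w|^3)\big)w_x^2,
\]
where the remainder need not be polynomial or gauge invariant. The proof in \cite{li} combines covariant Sobolev estimates, covariant estimates for $(2t\partial_t+x\partial_x)u$ and three of its derivatives, a modified mass, growth bounds for $xw$ and $xw_x$, a modified energy for the Galilean field $L=x+2it\partial_x$, and a trilinear stationary phase computation. We keep three ideas from \cite{li}: the holomorphic change of coordinate, the use of $L$, and a weight depending on $w$ in the energy. Two observations replace the rest.

First, the right weight is the metric $h(w)$ itself, where \cite{li} uses a quadratic polynomial. It plays the role of the gauge factor of \cite{ho} and cancels the derivative loss exactly. One linear inequality then controls $w$, its derivatives, and $Lw$, and no error term containing $\partial_xLw$ is left.

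Second, derivatives of $Lw$ never have to be estimated in $L^2$. For smooth $g$, the comparison of \cite{hn} between $g$ and $\widehat g$ survives when $Lg$ is only in $H^{-2}$. So it applies directly to $w_x$, $w_{xx}$ and the nonlinearity. This removes the scaling field, and the asymptotic ODE follows from a pointwise product as in \cite{hn}. Trading high regularity against a weak weighted bound is a familiar device; see for instance \cite{ip}.

\medskip
\noindent{\it Organization.} Section 2 fixes the coordinate and recalls the Cauchy theory. Section 3 contains the energy estimate, and Section 4 the asymptotic ODE. Theorem~\ref{main} is proved in Section 5.

\medskip
\noindent{\bf Notations.} We write $\|\cdot\|_p$ for the norm of $L^p(\R)$, and $\Delta=\partial_x^2$. Constants in $\lesssim$ and $O(\cdot)$ depend only on the metric near $Q$ and on the coordinates. We use Moser's inequalities \cite[Ch.~13, \S3]{t}: for integers $k\ge1$,
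\begin{align}
\|fg\|_{H^k}&\lesssim\|f\|_\infty\|g\|_{H^k}+\|f\|_{H^k}\|g\|_\infty,\label{moser1}\\
\|[\partial_x^k,f]g\|_2&\lesssim\|f_x\|_\infty\|g\|_{H^{k-1}}+\|f\|_{H^k}\|g\|_\infty,\label{moser2}\\
\|A(f)\|_{H^k}&\le C_A\|f\|_{H^k}\quad\text{if $A$ is smooth, $A(0)=0$ and $\|f\|_\infty\le1$.}\label{moser3}
\end{align}

\section{Holomorphic transformation and the Cauchy problem}

\subsection{The coordinate $w$}

We use a K\"ahler normal coordinate in the sense of Bochner \cite{b}.

\begin{Lemma}\label{normal}
If $dK(Q)=0$, there is a complex coordinate $w$ with $w(Q)=0$ in which
\[
\ln h=\ln h(0)+c|w|^2+O(|w|^4),\qquad c=c[w].
\]
\end{Lemma}

\begin{proof}
In any coordinate $z$ centred at $Q$, Taylor's formula gives
\[
\ln h=\ln h(0)+2\Re p(z)+|z|^2\ell(z)+O(|z|^4),
\]
where $p$ is a holomorphic polynomial with $p(0)=0$ and $\ell$ is a real affine function. Put $w=\int_0^ze^{p(\zeta)}d\zeta=z+O(z^2)$. The new metric coefficient is $he^{-2\Re p}$. Calling it $h$ again, we get
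\[
\ln h=\ln h(0)+|w|^2(c+bw+\bar b\bar w)+O(|w|^4)
\]
for some $c\in\R$ and $b\in\C$. Hence $K=-2h(0)^{-1}(c+2bw+2\bar b\bar w)+O(|w|^2)$. Thus $c=c[w]$, and $dK(Q)=0$ gives $b=0$.
\end{proof}

Fix this coordinate. Multiply $\ln h-\ln h(0)$ by a cutoff supported in the chart and equal to $1$ on a disc $\{|w|\le2\eta_0\}$, with $0<\eta_0\le1$. This gives a metric on $\C$ that is constant outside a compact set. We work with this target until Section 5.1, where we show that the solution never leaves the disc. Now $h\sim1$, and \eqref{smf} reads
\begin{equation}\label{eq}
iw_t+w_{xx}=-G,\qquad G:=\Gamma(w)w_x^2,\qquad\Gamma:=[\ln h]_w\in C_c^\infty(\C).
\end{equation}
By Lemma~\ref{normal},
\begin{equation}\label{gamma}
\Gamma(w)=c\bar w+r(w),\qquad|r(w)|\lesssim|w|^3,\qquad|dr(w)|\lesssim|w|^2.
\end{equation}

\subsection{Preliminaries on the Cauchy problem}

As in \cite{li}, we start from the known well-posedness theory. Here $u\in W^{k,2}$ means that $\nabla_x^j\partial_xu\in L^2$ for $0\le j<k$.

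\begin{Theorem}[\cite{rrs}; see also \cite{dw,m}]\label{cauchy}
Let the target be a complete K\"ahler manifold of bounded geometry, and let $k\ge2$ be an integer. For $u_0\in W^{k,2}$, problem \eqref{smf} has a solution $u\in C(\R;W^{k,2})$. It is unique in this class on any time interval containing $0$.
\end{Theorem}

We apply this with $k=10$. The coordinate of $\nabla_x^j\partial_xu$ is $(\partial_x+\Gamma w_x)^jw_x$, so Sobolev embedding and induction on $j$ give $w_x\in L^\infty_{\rm loc}(\R;H^9)$. Then $w_t\in L^\infty_{\rm loc}(\R;L^2)$ by \eqref{eq}, and hence
\[
w\in L^\infty_{\rm loc}(\R;H^{10})\cap C(\R;H^9).
\]
For $m_n(x)=\min(|x|,n)$, integration by parts in \eqref{eq} gives
\[
\Big|\frac d{dt}\|m_nw\|_2^2\Big|\lesssim\|w_x\|_2\|m_nw\|_2+\|w_x\|_\infty^2\|m_nw\|_2^2 .
\]
Using Gronwall's inequality and letting $n\to\infty$, we find $xw\in L^\infty_{\rm loc}(\R;L^2)$.

\section{Estimates of Sobolev norms and $Lw$}

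The operator $L=x+2it\partial_x$ commutes with $i\partial_t+\Delta$. Define
\[
M(t)=\|w(t)\|_{W^{2,\infty}},\qquad E(t)=\|w(t)\|_{H^{10}}+\|Lw(t)\|_2.
\]
By Section 2.2, $M$ is continuous and $E$ is locally bounded. In Sections 3 and 4 we make the bootstrap assumption
\begin{equation}\label{boot}
M(t)\le\eta\,(1+t)^{-1/2}\qquad\text{for }0\le t\le T,
\end{equation}
where $\eta\le\eta_0$ will be fixed in Corollary~\ref{growth}. In particular $M\le1$ and $tM^2\le1$. All implicit constants are independent of $T$ and $\eta$.

From now on $h$, $\Gamma$ and $r$ are evaluated at $w(t,x)$. Put
\[
a=\Gamma w_x,\qquad P=i\partial_t+\partial_x^2+2a\partial_x.
\]
Since $|\Gamma|\lesssim|w|$ and $|w_t|\lesssim M$, we have
\begin{equation}\label{coef}
h_x=2h\Re a,\qquad|h_t|+|a|+|a_x|\lesssim M^2.
\end{equation}

\begin{Lemma}\label{energy}
Let $V:[0,T]\to L^2$ be weakly continuous, with $PV\in L^1([0,T];L^2)$. Then for $t\in[0,T]$,
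\[
\|V(t)\|_2^2\lesssim\|V(0)\|_2^2+\int_0^t\big(M^2\|V\|_2^2+\|PV\|_2\|V\|_2\big)\,d\tau.
\]
\end{Lemma}

\begin{proof}
Suppose first that $V\in L^\infty_tH^2_x$. The identity in \eqref{coef} gives
\[
hV_t=i\,(hV_x)_x-2h(\Im a)V_x-ihPV.
\]
Multiply by $2\bar V$, take real parts and integrate by parts. The first term on the right drops out, and
\[
\frac d{dt}\int h|V|^2dx=\int\big(h_t+2(h\Im a)_x\big)|V|^2dx+2\Im\int h\bar V\,PV\,dx.
\]
The claim follows from \eqref{coef} and $h\sim1$.

In general, apply this to $J_\mu V$, where $J_\mu$ is a standard mollifier in $x$. By Friedrichs' lemma, $[a\partial_x,J_\mu]$ has norm $O(\|a_x\|_\infty)$ on $L^2$ and tends to $0$ strongly as $\mu\to0$. So $PJ_\mu V\to PV$ in $L^1_tL^2_x$, and we may pass to the limit.
\end{proof}

\begin{Lemma}\label{source}
On $[0,T]$,
\[
\sum_{j=0}^{10}\|P\partial_x^jw\|_2+\|PLw\|_2+\|G\|_{H^9}+\|LG\|_{H^{-1}}\lesssim M^2E.
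\]
\end{Lemma}

\begin{proof}
By \eqref{moser1} and \eqref{moser3},
\[
\|a\|_{H^9}\lesssim ME,\qquad\|G\|_{H^9}+\|\Gamma_xw_x^2\|_{H^9}\lesssim M^2E.
\]
Equation \eqref{eq} gives $Pw=G$ and $Pw_x=-\Gamma_xw_x^2$. Hence
\[
P\partial_x^{k+1}w=-\partial_x^k(\Gamma_xw_x^2)-2[\partial_x^k,a]w_{xx},\qquad1\le k\le9.
\]
By \eqref{moser2}, the last term has $L^2$ norm $\lesssim\|a_x\|_\infty E+\|a\|_{H^9}M\lesssim M^2E$.

It remains to treat the terms with $L$. The product rule and $Lw_x=\partial_xLw-w$ give
\begin{equation}\label{LG}
LG=2a\,\partial_xLw-B,\qquad B:=2aw+(x\Gamma-2it\Gamma_x)\,w_x^2 .
\end{equation}
Therefore $PLw=-LG+2a\partial_xLw=B$. By \eqref{gamma},
\[
x\Gamma-2it\Gamma_x=c\,\overline{Lw}+O\big(|w|^2(|xw|+t|w_x|)\big).
\]
Since $|xw|\le|Lw|+2t|w_x|$ and $(1+t)|w|^2\le1$, this is $O(|Lw|+|w_x|)$. (This step needs $r$ to be cubic, that is, $dK(Q)=0$.) Thus $\|B\|_2\lesssim M^2E$.

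Finally, \eqref{LG} can be written as $LG=2\partial_x(aLw)-2a_xLw-B$. So $\|LG\|_{H^{-1}}\lesssim M^2E$ by \eqref{coef}.
\end{proof}

\begin{Corollary}\label{growth}
There is $\eta\in(0,\eta_0]$, independent of $T$ and $\epsilon$, such that \eqref{boot} implies $E(t)\lesssim\epsilon\,(1+t)^{1/100}$ on $[0,T]$.
\end{Corollary}

\begin{proof}
Apply Lemma~\ref{energy} to $Lw$ and to $\partial_x^jw$ for $0\le j\le10$. By Lemma~\ref{source} and \eqref{boot},
\[
E(t)^2\le C\epsilon^2+C\eta^2\int_0^t\frac{E(\tau)^2}{1+\tau}\,d\tau .
\]
Gronwall's inequality gives $E(t)^2\le C\epsilon^2(1+t)^{C\eta^2}$. Choose $\eta$ with $C\eta^2\le\frac1{50}$.
\end{proof}

\section{Estimates in the Fourier space}

For $t\ge1$ and a function $g$ of $x$, set
\[
\widetilde g(\xi)=e^{it\xi^2}\widehat g(\xi),\qquad
g^\sharp(\xi)=(2it)^{1/2}e^{-it\xi^2}g(2t\xi),\qquad
\|g\|_Y=\|g\|_{H^8}+\|Lg\|_{H^{-2}}.
\]
Note that $\|g^\sharp\|_2=\|g\|_2$ and $\|g^\sharp\|_\infty=(2t)^{1/2}\|g\|_\infty$. The next lemma is a variant of the linear estimate in \cite{hn}.

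\begin{Lemma}\label{linear}
For $t\ge1$,
\[
|\widetilde g(\xi)|\lesssim\jx^{-3}\|g\|_Y,\qquad\|g^\sharp-\widetilde g\|_{L^2\cap L^\infty}\lesssim t^{-3/20}\|g\|_Y.
\]
\end{Lemma}

\begin{proof}
Normalize $\|g\|_Y=1$. Since $i\partial_\xi\widetilde g=e^{it\xi^2}\widehat{Lg}$, this means
\[
\|\jx^8\widetilde g\|_2+\|\jx^{-2}\partial_\xi\widetilde g\|_2=1.
\]
By Cauchy--Schwarz, the function $\jx^6|\widetilde g|^2$ and its derivative are $O(1)$ in $L^1$. This proves the first bound.

Let $f=e^{-it\Delta}g$, so that $\widehat f=\widetilde g$. For $\Lambda\ge1$, define $f_1$ by $\widehat{f_1}=\chi(\Lambda^{-1/10}\xi)\widetilde g$, where $\chi\in C_c^\infty$ equals $1$ on $[-1,1]$. Then $\|xf_1\|_2\lesssim\Lambda^{1/5}$ and $\|f-f_1\|_2\lesssim\Lambda^{-4/5}$, so
\[
\|f\|_{L^2(|x|\ge\Lambda)}\lesssim\Lambda^{-4/5}.
\]
Expanding the square in $g(x)=(4\pi it)^{-1/2}\int e^{i(x-y)^2/4t}f(y)\,dy$ shows that $g^\sharp$ is the Fourier transform of $e^{ix^2/4t}f$. We split $\R$ into $\{|x|\le1\}$ and dyadic shells, and use Cauchy--Schwarz on each piece:
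\[
\|g^\sharp-\widetilde g\|_{L^2\cap L^\infty}\lesssim\|(e^{ix^2/4t}-1)f\|_{L^2\cap L^1}
\lesssim\frac1t+\sum_{\Lambda=1,2,4,\dots}\min\Big(1,\frac{\Lambda^2}t\Big)\Lambda^{\frac12-\frac45}\lesssim t^{-3/20}.\qedhere
\]
\end{proof}

Because $L\partial_x^jw=\partial_x^jLw-j\partial_x^{j-1}w$, we have $\|\partial_x^jw\|_Y\lesssim E$ for $j\le2$. Lemma~\ref{linear} therefore gives
\begin{equation}\label{compare}
|\widetilde w|\lesssim\jx^{-3}E,\qquad\|(\partial_x^jw)^\sharp-(i\xi)^j\widetilde w\|_{L^2\cap L^\infty}\lesssim t^{-3/20}E\qquad(j=0,1,2).
\end{equation}
In particular,
\begin{equation}\label{disp}
t^{1/2}M\lesssim\|\jx^2\widetilde w\|_\infty+t^{-3/20}E\lesssim E.
\end{equation}

\begin{Lemma}\label{ode}
For $1\le t\le T$ and all $\xi\in\R$,
\[
i\partial_t\widetilde w=\frac c{2t}|\xi\widetilde w|^2\widetilde w+\mathcal R,\qquad|\mathcal R|\lesssim t^{-1-1/20}\jx^{-2}E^3.
\]
\end{Lemma}

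\begin{proof}
By \eqref{eq}, $i\partial_t\widetilde w=-\widetilde G$. This holds for every $\xi$, since $w(t)\in L^1$ and $G\in C_tL^1_x$. Thus
\[
\mathcal R=-\widetilde G-\frac c{2t}|\xi\widetilde w|^2\widetilde w .
\]
Lemma~\ref{source} and \eqref{disp} give $\|G\|_Y\lesssim M^2E\lesssim t^{-1}E^3$. So the first bounds in Lemma~\ref{linear} and \eqref{compare} yield
\begin{equation}\label{R1}
|\mathcal R|\lesssim t^{-1}\jx^{-3}E^3.
\end{equation}
On the other hand, $G=c\bar ww_x^2+O(M^5)$ by \eqref{gamma}. By the definition of $\sharp$,
\[
G^\sharp=\frac c{2t}\,\overline{w^\sharp}\,\big((w_x)^\sharp\big)^2+O(t^{1/2}M^5).
\]
The error is $O(t^{-2}E^3)$, because $M^2\le t^{-1}$ and $M^3\lesssim t^{-3/2}E^3$. Now replace $G^\sharp$, $w^\sharp$, $(w_x)^\sharp$ by $\widetilde G$, $\widetilde w$, $i\xi\widetilde w$. The second bounds in Lemma~\ref{linear} and \eqref{compare} give
\begin{equation}\label{R2}
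|\mathcal R|\lesssim t^{-1-3/20}E^3.
\end{equation}
Multiplying \eqref{R1} to the power $\frac23$ by \eqref{R2} to the power $\frac13$ proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{main}: decay, modified scattering and scattering}

\subsection{Closing the bootstrap}

Let $\epsilon\le1$, and assume \eqref{boot} with $\eta$ as in Corollary~\ref{growth}. Put $F=e^{i\Phi}\widetilde w$, with the real phase $\Phi$ from \eqref{fourier}. Lemma~\ref{ode} gives $i\partial_tF=e^{i\Phi}\mathcal R$. Since $\frac1{20}-\frac3{100}=\varsigma$,
\begin{equation}\label{dF}
|\partial_tF|\lesssim\epsilon^3t^{-1-\varsigma}\jx^{-2}\qquad(1\le t\le T).
\end{equation}
Integrating from $t=1$, where \eqref{compare} applies, we obtain
\begin{equation}\label{Fbound}
|\widetilde w|=|F|\lesssim\epsilon\jx^{-2}\qquad(1\le t\le T).
\end{equation}
Now use \eqref{disp} for $t\ge1$, and $M\lesssim E\lesssim\epsilon$ for $t\le1$. The result is
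\begin{equation}\label{M}
M(t)\le C_0\,\epsilon\,(1+t)^{-1/2}\qquad(0\le t\le T),
\end{equation}
with $C_0$ independent of $T$ and $\epsilon$. Choose $\epsilon_*\le1$ so small that $C_0\epsilon_*\le\eta/2$ and that \eqref{data} implies $M(0)<\eta$. Then \eqref{M} improves \eqref{boot}. Since $M$ is continuous, \eqref{boot} and all the estimates above hold for every $T$.

In particular $|w|\le\eta_0$ for $t\ge0$. The same holds for $t\le0$, since $\overline{w(-t)}$ solves \eqref{eq} for the metric $h(\bar w)$, which also satisfies \eqref{gamma}. So the solution stays where the metric was not modified, and it solves \eqref{smf} in $\cN$. Any other solution in $C_tW^{10,2}$ has $u_t$ bounded on compact time intervals. It therefore lies in $\{|w|<2\eta_0\}$ near each time at which it agrees with ours. By the uniqueness in Theorem~\ref{cauchy}, the closed set of such times is open, and the two solutions coincide.

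\subsection{Asymptotics in the coordinate $w$}

Estimate \eqref{M} gives (ii) for $z=w$, because $\partial_xu$ and $\nabla_x\partial_xu$ have coordinates $w_x$ and $w_{xx}+G$.

By \eqref{dF} and \eqref{Fbound}, $F(t)$ has a limit $U$ as $t\to\infty$, and
\begin{equation}\label{FU}
|U|\lesssim\epsilon\jx^{-2},\qquad|F(t)-U|\lesssim\epsilon\,t^{-\varsigma}\jx^{-2}.
\end{equation}
This is (i).

If $K(Q)=0$, then $\Phi=0$ and $F=\widetilde w$. Since $\jx^{-1}\in L^2$, \eqref{FU} gives (iv) for $z=w$, with $\widehat{w_\infty}=U$.

To prove (iii), note that by \eqref{FU}, uniformly in $\xi$,
\[
\partial_t\Big(\Phi-\frac c2|\xi U|^2\ln(2t)\Big)=\frac{c\,\xi^2}{2t}\big(|F|^2-|U|^2\big)=O(t^{-1-\varsigma}).
\]
Hence $\Phi=\frac c2|\xi U|^2\ln(2t)+\Theta(\xi)+O(t^{-\varsigma})$ for a real function $\Theta$. Put $\psi=e^{-i\Theta}U$. Then
\[
\widetilde w=e^{-i\Phi}F=\psi\,e^{-\frac{ic}2|\xi\psi|^2\ln(2t)}+O\big(\epsilon\,t^{-\varsigma}\jx^{-2}\big).
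\]
By \eqref{compare} and Corollary~\ref{growth}, $w^\sharp$ has the same leading term, with an error $O(\epsilon t^{-\varsigma})$ in $L^2\cap L^\infty$. Since $w(t,x)=(2it)^{-1/2}e^{ix^2/4t}w^\sharp(t,x/2t)$, this is (iii) for $z=w$.

\subsection{Other coordinates}

Any other coordinate centred at $Q$ is a holomorphic function $z=\lambda w+O(w^2)$ with $\lambda\ne0$. So (ii) follows from the chain rule. Also $\|w\|_{H^1}\lesssim\epsilon$ by \eqref{Fbound}, and therefore
\[
\|z-\lambda w\|_\infty\lesssim M^2\lesssim\epsilon\,t^{-1},\qquad\|z-\lambda w\|_{H^1}\lesssim M\|w\|_{H^1}\lesssim\epsilon\,t^{-1/2}.
\]
Finally $c[z]=|\lambda|^{-2}c[w]$, so that $c[z]\,|\xi\lambda\psi|^2=c[w]\,|\xi\psi|^2$. Thus (iii) and (iv) hold for $z$, with $\lambda\psi$ and $\lambda w_\infty$ in place of $\psi$ and $w_\infty$. This completes the proof of Theorem~\ref{main}. \qed

\end{document}
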